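\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Integral point sets in finite planes and conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51E21, 52C10 (primary), 11T24 (secondary)}
\keywords{Integral point sets, arcs, finite fields, conics, character sums}

\begin{abstract}
For an odd prime power $q$, an integral arc in $\F^2$ is a set of points, no three on a line, such that $(x-x')^2+(y-y')^2$ is a square in $\F$ for any two of its points $(x,y)$ and $(x',y')$.

We prove that if $q\equiv 1\pmod 4$ and $q>5$, then the largest integral arc has exactly $(q-1)/2$ points. This settles a conjecture of Kurz.

We also show that, for every odd $q$, an integral arc with at least $q/2-\sqrt q/6+3$ points lies on a circle.
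\end{abstract}

\maketitle

\section{Introduction}

A set of points in the Euclidean plane is called integral if all its distances are integers. Anning and Erd\H{o}s \cite{AE} showed that an infinite integral set lies on a line, and that there are concyclic integral sets of every finite size. Away from lines and circles, examples are scarce. Solymosi and de Zeeuw \cite{SZ} proved that no other irreducible curve contains an infinite set with rational distances. Greenfeld, Iliopoulou and Peluse \cite{GIP} proved that an integral set is either very sparse or has almost all of its points on one line or circle. The largest known integral sets with no three points on a line and no four on a circle have seven points \cite{KK}.

The same questions make sense in a finite plane, where they were studied by Kohnert and Kurz \cite{KoK} and by Kurz \cite{Kurz}. Let $q$ be an odd prime power, let $\chi$ be the quadratic character of $\F$, and put $Q(x,y)=x^2+y^2$. Two points $p,p'\in\F^2$ are at \emph{integral distance} if $Q(p-p')$ is a square, possibly zero. A set is \emph{integral} if any two of its points are at integral distance, and it is an \emph{arc} if no three of its points are collinear. A \emph{circle} is a conic $Q(p-o)=c$ with $o\in\F^2$ and $c\in\F^\times$. We denote by $I(q)$ the largest size of an integral arc in $\F^2$.

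The points of the unit circle form a cyclic group of order $q-\chi(-1)$, and its subgroup of index two is an integral arc. Kurz \cite{Kurz} proved that $I(q)=(q+1)/2$ if $q\equiv 3\pmod 4$, and that
\[
\frac{q-1}{2}\le I(q)\le\frac{q+3}{2}\qquad\text{if } q\equiv 1\pmod 4 .
\]
On the basis of a computer search he conjectured that, apart from the smallest fields, the lower bound is the true value. We are not aware of any later improvement of these bounds. Our main theorem proves the conjecture.

\begin{theorem}\label{thm:main}
Let $q\equiv 1\pmod 4$ be a prime power with $q>5$. Then
\[
I(q)=\frac{q-1}{2}.
\]
\end{theorem}

Since $I(5)=4$, the number $I(q)$ is now known for every odd $q$. The proof uses no computer calculation.

Our second theorem says that all integral arcs of nearly maximal size come from circles.

\begin{theorem}\label{thm:large}
Let $q$ be an odd prime power. Every integral arc in $\F^2$ with at least $\frac q2-\frac{\sqrt q}{6}+3$ points lies on a circle.
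\end{theorem}

In particular, for $q\ge 441$ every largest integral arc consists of half of the points of a circle.

Both proofs start from the fact that a large integral arc determines very few directions. An arc with $n$ points and only $n$ directions lies on a conic. This is due to Jamison \cite{Jam} in the real plane, and to Wettl \cite{Wet} in finite planes of odd order (see also \cite{BW}). A counterexample to Theorem \ref{thm:main} may have $n+1$ directions. Pilatte \cite{Pil} treated this case over the real numbers, but we need it in every odd characteristic. Our tools are Segre's lemma of tangents and his envelope of an arc \cite{Seg1,Seg2}, together with the idea of Ball and Lavrauw \cite{BL} of collecting all tangents in one bihomogeneous form. An integral arc has about $q/2$ or more tangents at each point, which is too many for the usual form of these methods. We therefore apply them only to the few tangents whose direction is integral.

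The paper is arranged as follows. In Section \ref{sec:tangent}, we attach a binary form to each point of an arc with few directions, and prove a reciprocity law for these forms.

In Section \ref{sec:few}, we deduce that an arc with $n\ge 9$ points and at most $n+1$ directions lies on a conic (Proposition \ref{prop:two}). The reason is that its points would otherwise be singular points of a quadratic vector field. We also prove a version that allows up to about $n+\sqrt{n/18}$ directions (Proposition \ref{prop:general}).

In Section \ref{sec:conics}, we use the group law on a conic and Weil's bound to show that an integral set on a smooth conic other than a circle has fewer than $2\sqrt q+1$ points (Proposition \ref{prop:conic}).

In Section \ref{sec:results}, we combine these results, treat $q=13$ and $q=9$ directly, and prove Theorems \ref{thm:main} and \ref{thm:large}.

\section{Tangent forms}\label{sec:tangent}

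Let $F$ be a field of characteristic different from $2$. For $\xi,\xi'\in F^2$ write $[\xi,\xi']=\xi_1\xi_2'-\xi_2\xi_1'$. A \emph{direction} is a nonzero vector up to scalars. The directions of a set $K\subset F^2$ are those of the vectors $p-p'$, where $p\ne p'$ are points of $K$. The following is a form of the lemma of tangents.

\begin{lemma}\label{lem:tangent}
Let $K=\{p_1,\dots,p_n\}\subset F^2$ be an arc with $n\ge3$, whose directions lie in a set $D$ of $n-1+t$ directions. Then $t\ge 1$, and there are binary forms $c_1,\dots,c_n$ of degree $t$, each with $t$ distinct roots, such that
\begin{equation}\label{eq:rec}
c_i(p_i-p_j)=-c_j(p_i-p_j)\ne0\qquad\text{for all } i\ne j .
\end{equation}
\end{lemma}

\begin{proof}
Choose a vector for each direction in $D$, and put $P(\xi)=\prod_{d\in D}[d,\xi]$. Since $K$ is an arc, for fixed $i$ the vectors $p_j-p_i$ have $n-1$ distinct directions. Hence
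\[
c_i(\xi)=P(\xi)\Big/\prod_{j\ne i}[p_j-p_i,\xi]
\]
is a form of degree $t\ge 0$ with distinct roots. For $i\ne j$ we have
\[
c_i(\xi)\prod_{k\ne i,j}[p_k-p_i,\xi]=\frac{P(\xi)}{[p_j-p_i,\xi]}=-c_j(\xi)\prod_{k\ne i,j}[p_k-p_j,\xi].
\]
At $\xi=p_i-p_j$ the two products agree. The form in the middle does not vanish there, because $P$ has no repeated factor. This proves \eqref{eq:rec}. If $t=0$, then $c_1,c_2,c_3$ are nonzero constants with all pairwise sums equal to zero, which is impossible.
\end{proof}

Call a direction $\xi$ of $\F^2$ \emph{integral} if $Q(\xi)$ is a square. If $q\equiv3\pmod 4$, then $Q$ is the norm form of $\mathbb F_{q^2}$, and exactly half of the $q+1$ directions are integral. If $q\equiv1\pmod 4$, choose $i\in\F$ with $i^2=-1$. In the coordinates
\begin{equation}\label{eq:uv}
u=x+iy,\qquad v=x-iy
\end{equation}
we have $Q=uv$. The integral directions are then the two axes and those whose slope is a nonzero square. Thus the number of integral directions is
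\begin{equation}\label{eq:m}
m=\begin{cases}
\frac{q+3}{2}, & \text{if } q\equiv1\pmod 4,\\[2pt]
\frac{q+1}{2}, & \text{if } q\equiv3\pmod 4.
\end{cases}
\end{equation}
So Lemma \ref{lem:tangent} applies to an integral arc with $n\ge 3$ points, with $t=m-n+1$.

\section{Arcs with few directions}\label{sec:few}

In this section $F$ is algebraically closed, of characteristic different from $2$. We write $K=\{p_1,\dots,p_n\}$, and regard $F^2$ as a subset of $\PP^2$. Since the set $D$ can be enlarged at will, Lemma \ref{lem:tangent} applies whenever $K$ has at most $n-1+t$ directions.

\subsection{The case $t=2$}

\begin{lemma}\label{lem:field}
Let $W=(W_1,W_2,W_3)$ be a triple of ternary forms of degree $k\ge1$, and let $Z\subset\PP^2$ be the set of points $x$ such that $W(x)$ is a multiple of $x$. If $Z$ is finite, then $\#Z\le (k+1)^2-1$.
\end{lemma}

\begin{proof}
Choose coordinates in which the line $L: x_3=0$ misses $Z$. The set $Z$ is the common zero set of the forms
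\[
R_1=x_2W_3-x_3W_2,\qquad R_2=x_3W_1-x_1W_3,\qquad R_3=x_1W_2-x_2W_1 .
\]
Since $x_1R_1+x_2R_2+x_3R_3=0$, the common zeros of $R_1$ and $R_2$ outside $L$ are the points of $Z$. Their common zeros on $L$ are the zeros of $W_3$ on $L$. The form $W_3$ does not vanish on all of $L$, since otherwise a zero of $R_3$ on $L$ would belong to $Z$. So $R_1$ and $R_2$ have finitely many common zeros, and at least one of them is not in $Z$. B\'ezout's theorem gives the bound.
\end{proof}

\begin{proposition}\label{prop:two}
An arc $K\subset F^2$ with $n\ge9$ points and at most $n+1$ directions lies on a conic.
\end{proposition}

\begin{proof}
Let $c_1,\dots,c_n$ be the quadratic forms given by Lemma \ref{lem:tangent}. Put $z_i=(p_i,1)\in F^3$, and define nonzero ternary quadratic forms by
\[
f_i(y)=c_i\big((y_1,y_2)-y_3p_i\big).
\]
By this definition and \eqref{eq:rec}, for all $i,j$, all $s\in F$ and all $y\in F^3$ we have
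\begin{equation}\label{eq:f}
f_i(z_i+sy)=s^2f_i(y),\qquad f_i(z_j)=-f_j(z_i).
\end{equation}

Suppose that no conic contains $K$. After renumbering the points, there is a basis $e_1,\dots,e_6$ of the space of ternary quadratic forms with $e_a(z_b)=\delta_{ab}$ for $a,b\le 6$. Put
\[
\Phi(x,y)=\sum_{a,b\le 6}f_a(z_b)\,e_a(x)\,e_b(y)=\sum_{a\le 6}e_a(x)f_a(y).
\]
Then $\Phi(y,x)=-\Phi(x,y)$. For every $i$ and every $b\le 6$ we get
\[
\Phi(z_i,z_b)=-\Phi(z_b,z_i)=-f_b(z_i)=f_i(z_b).
\]
A quadratic form is determined by its values at $z_1,\dots,z_6$, so
\begin{equation}\label{eq:Phi}
\Phi(z_i,y)=f_i(y)\qquad\text{for } i=1,\dots,n .
\end{equation}

The squares of linear forms span the space of quadratic forms. Hence $\Phi$ is a linear combination of expressions
\[
l(x)^2l'(y)^2-l(y)^2l'(x)^2=\big(l(x)l'(y)-l(y)l'(x)\big)\big(l(x)l'(y)+l(y)l'(x)\big)
\]
with $l,l'$ linear. The first factor equals $\det(x,y,w)$ for some vector $w$, and the second is symmetric. It follows that
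\[
\Phi(x,y)=\det\big(x,y,B(x,y)\big)
\]
for a symmetric bilinear map $B:F^3\times F^3\to F^3$. Consider the cross product
\[
R(x)=x\times B(x,x),
\]
which is a triple of cubic forms. The coefficient of $s$ in $\Phi(z_i,z_i+sy)$ is $\det(z_i,y,B(z_i,z_i))$. By \eqref{eq:f} and \eqref{eq:Phi} it vanishes for all $y$. Therefore $R(z_i)=0$ for all $i$.

Note that $R$ determines $\Phi$. By linearity it is enough to check this when $R=0$. In that case $B(x,x)=l(x)x$ for a linear form $l$, so $2B(x,y)=l(x)y+l(y)x$ and $\Phi=0$.

In our situation $\Phi\ne0$, so $R\ne0$. Write $R=gR'$, where $g$ is the greatest common divisor of the components of $R$. Then $R'$ has finitely many zeros in $\PP^2$. Since $x\cdot R'(x)=0$, the exactness of the Koszul complex shows that $\deg g\le2$, and that $R'(x)=x\times W(x)$ for a triple $W$ of forms of degree $2-\deg g$. There are three cases.

\begin{itemize}
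\item[a)] If $\deg g=0$, then $n\le 8$ by Lemma \ref{lem:field}.
\item[b)] If $\deg g=1$, then at most two points of $K$ lie on the line $g=0$. By Lemma \ref{lem:field} there are at most three others, so $n\le5$.
\item[c)] If $\deg g=2$, then $W$ is a constant vector $w\ne0$. Since $R$ determines $\Phi$, we have $\Phi(x,y)=g(x,y)\det(x,y,w)$, where $g(x,y)$ is the symmetric bilinear form with $g(x,x)=g(x)$. Some $z_i$ is not on the conic $g=0$. This $z_i$ is a multiple of $w$, so $f_i=0$ by \eqref{eq:Phi}.
\end{itemize}
Each case is a contradiction.
\end{proof}

\subsection{General $t$}

We use the following fact about duality (see \cite{HK}). In characteristic different from $2$, let $\Gamma$ be an irreducible plane curve of degree $d$ with a smooth point at which the tangent has contact of order exactly two. Then $\Gamma$ is reflexive. In particular, the Gauss map is birational onto the dual curve $\Gamma^*$, whose degree is at most $d(d-1)$.

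\begin{proposition}\label{prop:general}
Let $t\ge1$, and let $K\subset F^2$ be an arc with $n\ge18t^2$ points and at most $n-1+t$ directions. Then there is a smooth conic containing all but at most $4t-4$ points of $K$.
\end{proposition}

\begin{proof}
We work in the dual plane, in which $(\xi_1:\xi_2:\eta)$ stands for the line $[p,\xi]=\eta$. The point $p_i$ becomes the line $\ell_i:\eta=[p_i,\xi]$, which we parametrize by $\xi$. No three of the $\ell_i$ are concurrent, and $\ell_i$ meets $\ell_j$ at $\xi=p_i-p_j$. Let $c_1,\dots,c_n$ be the forms from Lemma \ref{lem:tangent}. By \eqref{eq:rec}, the forms $c_i^2$ and $c_j^2$ have the same nonzero value at $\ell_i\cap\ell_j$.

We claim that there is a ternary form $\Psi$ of degree $2t$ whose restriction to each $\ell_i$ is $c_i^2$. Suppose that $\Psi$ has this property for all $i<j$. The binary form $c_j^2-\Psi|_{\ell_j}$ vanishes at the $j-1$ distinct points $\ell_i\cap\ell_j$ with $i<j$. So it is either zero or the restriction to $\ell_j$ of a form of degree $2t$ divisible by the equations of $\ell_1,\dots,\ell_{j-1}$. Adding this form to $\Psi$ completes the induction step.

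The curve $\Psi=0$ meets each $\ell_i$ in $t$ points, each with multiplicity exactly two. None of its points lies on two of the $\ell_i$. Moreover, $\Psi$ is not a square. Indeed, a square root would restrict to $\epsilon_ic_i$ on $\ell_i$, with $\epsilon_i=\pm1$, and \eqref{eq:rec} would give $\epsilon_i=-\epsilon_j$ for all $i\ne j$.

So the curve has an irreducible component $\Gamma$ of odd multiplicity. This multiplicity is one, because the intersection multiplicities with $\ell_1$ are two. Let $d\le 2t$ be the degree of $\Gamma$. The number of points of $\Gamma$ which are singular on $\Gamma$, or lie on another component, is at most
\begin{equation}\label{eq:bad}
\frac{(d-1)(d-2)}{2}+d(2t-d)<2t^2 .
\end{equation}
Call $\ell_i$ \emph{good} if it avoids these points. There are at least $n-2t^2\ge16t^2\ge 4d^2$ good lines. A good line meets $\Gamma$ only at smooth points, with contact of order exactly two. Hence $d$ is even, $\Gamma$ is reflexive, and each good line is a point of $\Gamma^*$ of multiplicity at least $d/2$.

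The multiplicities $\mu$ of the points of an irreducible plane curve of degree $e$ satisfy $\sum\mu(\mu-1)\le(e-1)(e-2)$. Applied to $\Gamma^*$, this gives
\[
4d^2\cdot\frac d2\Big(\frac d2-1\Big)\le (d^2-d-1)(d^2-d-2),
\]
that is, $d^3(d-2)\le(d^3-2d-1)(d-2)$. Therefore $d=2$. By \eqref{eq:bad}, all but at most $4t-4$ of the $\ell_i$ are good, and the corresponding points $p_i$ lie on the smooth conic $\Gamma^*$.
\end{proof}

\section{Conics and character sums}\label{sec:conics}

We need Weil's bound in the following form.

\begin{lemma}\label{lem:weil}
Let $\lambda$ be a nontrivial Dirichlet character of $\F[T]$ modulo a polynomial of degree $4$, and suppose that $\lambda$ is trivial on $\F^\times$. Then
\[
\Big|1+\sum_{x\in\F}\lambda(T-x)\Big|\le2\sqrt q .
\]
\end{lemma}

\begin{proof}
The series $\sum_{f\text{ monic}}\lambda(f)z^{\deg f}$ is a polynomial of degree at most $3$, whose inverse roots have absolute value $1$ or $\sqrt q$ (see \cite[Chapters 4 and 9]{Ros}). It vanishes at $z=1$, since $\lambda$ is trivial on $\F^\times$. The bound follows by comparing the coefficients of $z$.
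\end{proof}

\begin{proposition}\label{prop:conic}
Let $q\ge7$, let $C\subset\PP^2$ be a smooth conic over $\F$, and put $C^0=C\cap\F^2$. Let $K\subset C^0$ be an integral set with $n\ge3$ points.
\begin{itemize}
\item[a)] If $C$ is not a circle, then
\[
n\le2\sqrt q+\frac{4}{\sqrt q+3}.
\]
\item[b)] If $C$ is a circle, then $K$ lies in a set $H\subset C^0$ of size $(q-\chi(-1))/2$, such that no point of $H$ is at integral distance from a point of $C^0\setminus H$.
\end{itemize}
\end{proposition}

\begin{proof}
At most two points of $C$ are at infinity, and at most four affine points of $C$ have a tangent direction $\xi$ with $Q(\xi)=0$. Since $q+1>6$, we can parametrize $C$ as $(X(T):Y(T):g(T))$ in such a way that $T=\infty$ is none of these points. Here $X,Y,g$ is a basis of the polynomials of degree at most $2$ over $\F$, and $\deg g=2$. Put
\[
A=\F[T]/(g),\qquad G=A^\times/\F^\times .
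\]
We identify $C^0$ with $G$ by sending the point with parameter $x$ to $T-x$, and the point with parameter $\infty$ to $1$. In particular, $\#G\ge q-1$.

The line $\alpha x+\beta y+\gamma=0$ has direction $(-\beta,\alpha)$, and it meets $C$ at the roots of $\alpha X+\beta Y+\gamma g$. Define a nondegenerate quadratic form on $A$ by $\tilde Q(\alpha X+\beta Y)=\alpha^2+\beta^2$, and put $h(s)=\chi(\tilde Q(s))$ for $s\in G$. The chord through two distinct points $a,b\in G$ corresponds to the polynomial $ab$. Hence
\begin{equation}\label{eq:chord}
a\text{ and }b\text{ are at integral distance}\iff h(ab)\ne-1 .
\end{equation}

The polynomial $1$ corresponds to the tangent at $T=\infty$, so $\kappa=\tilde Q(1)$ is nonzero. Thus $r(x)=\tilde Q(T-x)$ is a quadratic polynomial with leading coefficient $\kappa$ and distinct roots $\rho_1,\rho_2$. For $f\in\F[T]$ put $\nu(f)=\chi\big(f(\rho_1)f(\rho_2)\big)$. This is a Dirichlet character modulo $r$ which is trivial on $\F^\times$, and
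\begin{equation}\label{eq:h}
h(s)=\chi(\kappa)\nu(s)
\end{equation}
when $s$ is represented by a polynomial of degree at most $1$. If $x$ is a root of $g$, then the class of $T-x$ corresponds to the direction of the point of $C$ with parameter $x$. The circles are the smooth conics whose points at infinity are the two zeros of $Q$. So $C$ is a circle if and only if $r$ and $g$ are proportional.

\smallskip
a) In this case $r$ has an irreducible factor $\pi$ which does not divide $g$. Let $\psi$ be a character of $G$, viewed as a Dirichlet character modulo $g$. The character $\psi\nu$ modulo $gr$ is nontrivial, since it takes the value $-1$ at a polynomial which is a nonsquare modulo $\pi$ and is congruent to $1$ modulo $gr/\pi$. By \eqref{eq:h} and Lemma \ref{lem:weil},
\[
\Big|\sum_{s\in G}\psi(s)h(s)\Big|\le2\sqrt q .
\]
Let $S=\{s\in G:h(s)\ne-1\}$. By \eqref{eq:m} we have $\#S\le(q+3)/2$. The indicator function of $S$ equals $(1+h)/2$, except at the at most two zeros of $h$, where it is larger by $1/2$. Hence $|\sum_{s\in S}\psi(s)|\le\sqrt q+1$ for $\psi\ne1$. By \eqref{eq:chord} and Parseval's identity,
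\begin{align*}
n(n-1)&\le\#\{(a,b)\in K^2:ab\in S\}
=\frac1{\#G}\sum_\psi\Big(\sum_{s\in S}\overline{\psi(s)}\Big)\Big(\sum_{a\in K}\psi(a)\Big)^2\\
&\le\frac{q+3}{2}\cdot\frac{n^2}{\#G}+(\sqrt q+1)\Big(n-\frac{n^2}{\#G}\Big).
\end{align*}
Dividing by $n$ and using $\#G\ge q-1$, we obtain
\[
n\le\sqrt q+2+\frac{(\sqrt q-1)^2}{2(q-1)}\,n .
\]
This gives $n\le 2(\sqrt q+1)(\sqrt q+2)/(\sqrt q+3)$, which is the stated bound.

\smallskip
b) In this case $\#G=q-\chi(-1)$, and $\nu$ is the composition of $\chi$ with the norm $A^\times\to\F^\times$. The norm is surjective, so $\nu$ is a character of $G$ of order two. By \eqref{eq:chord} and \eqref{eq:h}, distinct points $a,b$ are at integral distance if and only if $\nu(a)\nu(b)=\chi(\kappa)$. Multiplying these relations for the three pairs among three points of $K$, we find that $\chi(\kappa)=1$. So we can take for $H$ the coset of $\ker\nu$ which contains $K$.
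\end{proof}

\section{Results}\label{sec:results}

We first prove Theorem \ref{thm:main}. Let $q\equiv1\pmod 4$, and use the coordinates \eqref{eq:uv}. The points $(u,1/u)$, where $u$ is a nonzero square, lie on a smooth conic, and
\[
(u-u')\Big(\frac1u-\frac1{u'}\Big)=-\frac{(u-u')^2}{uu'}
\]
is a square. This is the known bound $I(q)\ge(q-1)/2$. The set $\{0,1\}^2$ is also an integral arc, so Lemma \ref{lem:tangent} and \eqref{eq:m} give $I(5)=4$.

Now let $q>5$, and suppose that $K$ is an integral arc with $n=(q+1)/2$ points. In the next three subsections we derive a contradiction.

\subsection{$q\ge17$}

Here $n\ge9$, and by \eqref{eq:m} the arc $K$ has at most $n+1$ directions. By Proposition \ref{prop:two}, it lies on a conic $C$ over the algebraic closure of $\F$. Since $C$ contains five rational points of which no three are collinear, it is smooth and defined over $\F$. By Proposition \ref{prop:conic} b), it is not a circle. Then part a) gives
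\[
\frac{q+1}{2}\le2\sqrt q+\frac4{\sqrt q+3}.
\]
For $q=17$ the right-hand side is less than $8.9$. For $q\ge25$ it is less than $2\sqrt q+1<(q+1)/2$. In both cases we have a contradiction.

\subsection{$q=13$}\label{sec:13}

We begin with three observations, which hold for $q=9$ as well. Call a pair of points of $K$ \emph{horizontal} if they have the same $v$-coordinate, and \emph{vertical} if they have the same $u$-coordinate. A \emph{corner} is a point of $K$ which belongs to a pair of each kind. Let $U$ be the set of $u$-coordinates of the points of $K$, and for $e=\pm1$ put
\[
T_e=\{x\in\F:\chi(x-1)=\chi(x+1)=e\}.
\]

\begin{itemize}
\item[i)] If there is no corner, then exactly $(n-1)/2$ pairs are horizontal or vertical, and these pairs are disjoint. Indeed, they are disjoint because $K$ is an arc without corners, and $n$ is odd, so there are at most $(n-1)/2$ of them. Each of the other $n-1$ integral directions also accounts for at most $(n-1)/2$ pairs, and there are $n(n-1)/2$ pairs in all.

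\item[ii)] If $(w,v),(w',v)$ is a horizontal pair, then $\chi(x-w)=\chi(x-w')$ for every $x\in U\setminus\{w,w'\}$. Indeed, if $(x,v')\in K$, then $v'\ne v$ and both values equal $\chi(v'-v)$. The same holds for vertical pairs.

\item[iii)] If there is a corner, we can apply a map $(u,v)\mapsto(\alpha u+\beta,\gamma v+\delta)$ with $\chi(\alpha\gamma)=1$, and assume that $K$ contains $(1,-1)$, $(-1,-1)$ and $(1,1)$. Any further point $(u,v)\in K$ has $u\ne1$, $v\ne-1$ and $u\ne v$. Comparing it with the three given points, we find that $e=\chi(u-1)$ equals $\chi(v+1)$, that $u\in T_e\cup\{-1\}$, and that $v\in T_e\cup\{1\}$. Each of the values $u=-1$ and $v=1$ requires $e=\chi(2)$.
\end{itemize}

Now let $q=13$ and $n=7$. The nonzero squares are $\pm1,\pm3,\pm4$, so
\[
\chi(2)=-1,\qquad T_1=\{0,\pm2\},\qquad T_{-1}=\{\pm6\}.
\]

Suppose that there is a corner. By iii), each further point lies on the line $u+v=0$ or in one of the sets
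\[
E=\{(0,\pm2),(\pm2,0)\},\qquad E'=\{(-1,\pm6)\},\qquad E''=\{(\pm6,1)\}.
\]
The lines $u+v=0$, $u=-1$ and $v=1$ each pass through one of the three given points, so each contains at most one further point. The points $(0,2),(2,0)$ are collinear with $(1,1)$, and $(0,-2),(-2,0)$ are collinear with $(-1,-1)$. So $K$ has at most two points in $E$. For $\sigma=\pm1$, the only point of $E$ at integral distance from $(-1,6\sigma)$ is $(0,2\sigma)$, and the only one at integral distance from $(6\sigma,1)$ is $(2\sigma,0)$. Hence $K$ has at most two points in $E\cup E'\cup E''$, and $n\le3+1+2=6$.

Suppose that there is no corner. By i), after exchanging the coordinates if necessary, there are at least two horizontal pairs and at most one vertical pair. So $\#U\ge6$, and two horizontal pairs have four distinct $u$-coordinates. After a translation and a dilation, these are $\pm1$ for the first pair and $w,w'$ for the second. By ii), we have $U\setminus\{\pm1\}\subset T_1\cup T_{-1}$ and $\chi(1-w)=\chi(1-w')$. So, up to sign, $\{w,w'\}$ is $\{2,-2\}$, $\{6,-6\}$ or $\{0,2\}$. The only other element $x\in T_1\cup T_{-1}$ with $\chi(x-w)=\chi(x-w')$ is $0$, $0$ or $-6$, respectively. By ii) again, $\#U\le5$, a contradiction.

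\subsection{$q=9$}

Here $n=5$ and $\mathbb F_9=\mathbb F_3(i)$. The nonzero squares are $\pm1,\pm i$, so
\[
\chi(2)=1,\qquad T_1=\{0\},\qquad T_{-1}=\{\pm i\}.
\]
We use the observations of Section \ref{sec:13}.

Suppose that there is a corner. By iii), the two further points are among $(0,1)$, $(-1,0)$, $(-1,1)$ and $\pm(i,-i)$. The last three lie with $(1,-1)$ on the line $u+v=0$, so $K$ contains $(0,1)$ or $(-1,0)$. These two points are collinear with $(1,-1)$. Each of them is collinear with $(-1,1)$ and one of $\pm(1,1)$, and neither is at integral distance from $\pm(i,-i)$. So there is no fifth point.

Suppose that there is no corner, and that the two pairs in i) are of the same kind, say horizontal. Then $\#U=5$. Normalizing as before and using ii), we may assume that $K$ consists of $(\pm1,v_1)$, $(\pm i,v_2)$ and $(0,0)$. Then $v_1$ and $v_2$ are nonzero squares and $v_1-v_2$ is a nonsquare, so $v_2/v_1=\pm i$. The points $(0,0)$, $(1,v_1)$ and $(v_2/v_1,v_2)$ of $K$ are then collinear.

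Finally, suppose that there is no corner, and that there is one pair of each kind. We translate and rescale the two coordinates separately, so that $K$ consists of
\[
(\pm1,v_0),\qquad(u_0,\pm1),\qquad(u_1,v_1).
\]
The set $K$ is still an arc, and there is a sign $\sigma$ such that all nonzero values $Q(p-p')$ with $p,p'\in K$ have character $\sigma$. Observation ii) remains valid, so $u_0,u_1,v_0,v_1\in\{0,\pm i\}$. In particular, $u_1-u_0$ and $v_1-v_0$ are nonzero squares. It follows that
\[
\chi(u_1-1)=\chi(v_1-1)=\chi(u_0-1)\chi(v_0-1)=\sigma .
\]
If $\sigma=1$, then $u_1=v_1=0$ and $u_0v_0=\pm1$, so the points $(0,0)$, $(1,v_0)$ and $(u_0,u_0v_0)$ of $K$ are collinear. If $\sigma=-1$, then after changing signs and exchanging the coordinates we may assume that $u_1=v_1=i$, $u_0=0$ and $v_0=-i$. Now the points $(-1,-i)$, $(0,1)$ and $(i,i)$ of $K$ are collinear.

This completes the proof of Theorem \ref{thm:main}.

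\subsection{Large integral arcs}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $q$ be any odd prime power, and let $K$ be an integral arc with $n\ge q/2-\sqrt q/6+3$ points. Put $t=m-n+1$. Lemma \ref{lem:tangent} and \eqref{eq:m} give
\[
1\le t\le\frac{\sqrt q-3}{6}.
\]
Hence $q\ge81$ and $18t^2\le(\sqrt q-3)^2/2<n$. By Proposition \ref{prop:general}, there is a smooth conic $C$ such that $K_0=K\cap C$ satisfies
\begin{equation}\label{eq:K0}
\#K_0\ge n-4t+4\ge\frac q2-\frac{5\sqrt q}{6}+9 .
\end{equation}
The conic is defined over $\F$, since it contains five rational points. The right-hand side of \eqref{eq:K0} exceeds $2\sqrt q+1$, so $C$ is a circle by Proposition \ref{prop:conic} a). Let $H\supset K_0$ be the set given by part b).

Suppose that there is a point $z\in K\setminus C$. For $a\in C$, let $\tau(a)$ be the second intersection of $C$ with the line through $z$ and $a$. The map $\tau$ is an involution of $C$, defined over $\F$, with at most two fixed points. Also, $C$ has only two points at infinity. So for all but at most four $a\in K_0$, the point $\tau(a)$ lies in $C^0\setminus\{a\}$. For such $a$, the chord through $a$ and $\tau(a)$ has the integral direction $z-a$, so $\tau(a)\in H$. But $\tau(a)\notin K_0$, since $K$ is an arc. Therefore
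\[
2\,\#K_0-4\le\#H\le\frac{q+1}{2},
\]
which contradicts \eqref{eq:K0}. Hence $K\subset C$.
\end{proof}

\end{document}
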